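\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[left=1.2in,top=2.2cm,right=1.2in,bottom=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wf}{\mathcal{W}_{\mathrm f}}
\newcommand{\arr}{\mathcal{C}^{\mathbf 2}}
\newcommand{\an}{\mathrm{An}}
\newcommand{\nfib}{\mathrm{NFib}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Path}{Path}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
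\newtheorem{lem}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Fibrant transfer by the small object argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Guetta--Moser--Sarazola--Verdugo that builds a combinatorial model structure out of cofibrations, fibrant objects, and weak equivalences between fibrant objects. It uses only the small object argument and basic facts on locally presentable categories; in particular, it does not invoke Smith's theorem. The proof also shows that the accessibility hypothesis can be omitted, that 2-out-of-3 can replace 2-out-of-6, and that fibrant transfer applies to any cofibrantly generated model category.
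\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The axioms for a model category \cite{Quillen} concern all morphisms of a category, yet in many examples the weak equivalences and fibrations are only easy to describe between fibrant objects. Guetta--Moser--Sarazola--Verdugo \cite{GMSV} showed how to construct a model structure from such a partial description, and their result has since been applied to double categories, symmetric spectra, and Segal spaces; see \cite[Sections 4 and 5]{GMSV}. The purpose of this paper is to give a simpler proof of it.

The motivating case is that of a right adjoint with values in a known model category. The following outlines Theorem~\ref{thm:transfer}, which for combinatorial $\M$ is \cite[Theorem 3.5]{GMSV}.

\begin{theoremA}\label{thmA}
Let $R\colon\C\to\M$ be a right adjoint from a locally presentable category to a cofibrantly generated model category. Use $R$ to define the trivial fibrations and fibrant objects of $\C$, as well as the weak equivalences and fibrations between fibrant objects. If fibrant objects have path objects, and each trivial fibration has a fibrant replacement which is a weak equivalence, then these classes belong to a combinatorial model structure on~$\C$.
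\end{theoremA}

Behind it lies the main theorem \cite[Theorem 2.8]{GMSV}, which makes no reference to an adjunction. We prove it, with fewer hypotheses, as Theorem~\ref{thm:main}.

\begin{theoremA}\label{thmB}
In a locally presentable category, consider sets of generating cofibrations and of generating anodyne extensions, and a class $\Wf$ of morphisms between the resulting naive fibrant objects. If $\Wf$ has 2-out-of-3 and satisfies three compatibility conditions with these sets, then it is the class of weak equivalences between fibrant objects in a combinatorial model structure with the given cofibrations and fibrant objects.
\end{theoremA}

The proof in \cite{GMSV}, which is the only one we know of, checks the hypotheses of Smith's theorem \cite[Theorem 1.7]{Beke}. It obtains 2-out-of-3 by constructing weakly initial fibrant replacements of morphisms. It obtains accessibility from an additional hypothesis, using results on algebraic weak factorization systems \cite[Proposition 16]{BG} and on preimages of accessible subcategories \cite[Corollary A.2.6.5]{HTT}. The closure properties of trivial cofibrations come from \cite[Lemma 1.1]{Stanculescu}.

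Here we need neither that construction nor those four results as inputs. The 2-out-of-3 property takes a few lines if one starts from a functorial replacement and compares it with the others only at the end. The main observation is then that \emph{a morphism $j$ is a trivial cofibration exactly when one natural map $Pj\to j$ in the arrow category has a section}. A single countable chain passes from such a section to a section for a small arrow, and this provides the generating trivial cofibrations. No accessible subcategory has to be exhibited and no cardinal arithmetic occurs.

Several ingredients are borrowed, although we prove them all. The pushout in Lemma~\ref{lem:W} is that of \cite[Lemma 2.12]{GMSV}. Detecting trivial cofibrations by lifting against fibrations between fibrant objects is an idea of Joyal \cite{Joyal} and Cisinski \cite{Cisinski}, abstracted by Stanculescu \cite{Stanculescu} and Henry \cite{Henry}. Lemma~\ref{lem:chain} is a case of results going back to Ulmer \cite{Ulmer}, and its proof is a shortened form of the chain argument for inserters and equifiers; see Positselski \cite{Positselski}, and Ad\'amek--Porst \cite{AP} for coalgebras. The concluding retract argument is Smith's \cite[Lemma 1.8]{Beke}. Our contribution is the short route through these ideas.

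\section{Model structures from fibrant data}

For a set $\mathcal S$ of morphisms, $\inj(\mathcal S)$ denotes the class of morphisms with the right lifting property against $\mathcal S$, and $\cof(\mathcal S)$ the class of those with the left lifting property against $\inj(\mathcal S)$. Throughout this section, $\C$ is a locally presentable category, and $\I$ and $\J$ are sets of morphisms in $\C$. We follow the terminology of \cite{GMSV}.

\begin{defn}
The members of $\an=\cof(\J)$ are the \emph{anodyne extensions}, and those of $\nfib=\inj(\J)$ are the \emph{naive fibrations}. We call $X$ \emph{naive fibrant} when $X\to 1$ lies in $\nfib$.
\end{defn}

\begin{defn}\label{def:W}
A \emph{naive fibrant replacement} of $f\colon X\to Y$ is a morphism $f'\colon X'\to Y'$ between naive fibrant objects, together with anodyne extensions $u\colon X\to X'$ and $v\colon Y\to Y'$ satisfying $f'u=vf$. Given a class $\Wf$ of morphisms between naive fibrant objects, let $\W$ be the class of morphisms having some naive fibrant replacement in $\Wf$.
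\end{defn}

\begin{notation}\label{not:lambda}
Fix an uncountable regular cardinal $\lambda$ such that $\C$ is locally $\lambda$-presentable and the morphisms in $\I\cup\J$ have $\lambda$-presentable domains and codomains. Every sufficiently large regular cardinal will do.
\end{notation}

\begin{theorem}\label{thm:main}
Assume that $\an\subseteq\cof(\I)$, and let $\Wf$ be a class of morphisms between naive fibrant objects such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{ax:triv} $\inj(\I)\subseteq\W$,
\item\label{ax:23} $\Wf$ has 2-out-of-3,
\item\label{ax:an} $\Wf$ contains every anodyne extension between naive fibrant objects,
\item\label{ax:fib} $\nfib\cap\Wf\subseteq\inj(\I)$.
\end{enumerate}
Then $\C$ has a combinatorial model structure with cofibrations $\cof(\I)$ and weak equivalences $\W$. Its fibrant objects are the naive fibrant ones, and a morphism between them is a weak equivalence (resp.\ fibration) exactly when it lies in $\Wf$ (resp.\ $\nfib$). The trivial cofibrations are generated by those between $\lambda$-presentable objects.
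\end{theorem}

\begin{rem}
The hypotheses of \cite[Theorem 2.8]{GMSV} differ in two ways: $\Wf$ must have 2-out-of-6, and it must be the restriction to naive fibrant objects of an accessible full subcategory of the arrow category $\arr$. Since $\Wf$ contains the identities by \ref{ax:an}, 2-out-of-6 implies \ref{ax:23}. Hence Theorem~\ref{thm:main} contains that result in full.
\end{rem}

\begin{rem}
Two other results are close to ours. Simpson's recognition theorem \cite[Theorem 9.9.7]{Simpson} also starts from two sets and assumes no accessibility, but it requires closure properties of the weak equivalences between arbitrary objects. Henry's left saturation \cite[Section 4]{Henry} shows, as part of a general theory of premodel categories, that the class in Proposition~\ref{prop:tcof}(iii) is generated by a set. We claim no priority for that fact or for the bound on the generators.
\end{rem}

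Besides the elementary closure properties of lifting classes, we use only the following standard facts. The first three hold in any locally $\lambda$-presentable category \cite[Chapter~1]{AR}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:lim} Small limits and colimits exist, and pullbacks commute with $\lambda$-filtered colimits.
\item\label{F:pres} The $\lambda$-presentable objects form a set up to isomorphism and are closed under colimits of size less than $\lambda$. Each object $x$ is the colimit of the $\lambda$-filtered diagram of all $\lambda$-presentable objects over $x$.
\item\label{F:arr} The arrow category is locally $\lambda$-presentable, and its $\lambda$-presentable objects are the morphisms between $\lambda$-presentable objects.
\item\label{F:soa} (Small object argument.) For a set $\mathcal S$ of morphisms between $\lambda$-presentable objects of $\C$, every morphism factors functorially as one in $\cof(\mathcal S)$ followed by one in $\inj(\mathcal S)$, and this factorization preserves $\lambda$-filtered colimits.
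\end{enumerate}
The last clause holds because Quillen's factorization of $f$ is an iterated colimit, each step of which attaches cells indexed by the sets $\arr(s,f')$, where $s\in\mathcal S$ and $f'$ is the right factor obtained so far. The functors $\arr(s,-)$ preserve $\lambda$-filtered colimits by \ref{F:arr}; compare \cite[Proposition 7.1]{Dugger}.

For the rest of the section we assume the hypotheses of Theorem~\ref{thm:main}.

\subsection{The weak equivalences \texorpdfstring{$\W$}{W}}

Applying \ref{F:soa} with $\mathcal S=\J$ to the morphisms $X\to1$ gives a functor $(-)^\fib$ with naive fibrant values, and a natural anodyne extension $\iota_X\colon X\to X^\fib$.

\begin{lem}\label{lem:W}
The class $\W$ has 2-out-of-3, contains $\an$, and agrees with $\Wf$ on morphisms between naive fibrant objects.
\end{lem}

\begin{proof}
We prove the three claims for $\V=\{f\mid f^\fib\in\Wf\}$. This suffices: they imply, for any naive fibrant replacement $f'$ of $f$, that
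\[ f\in\V\iff f'\in\V\iff f'\in\Wf, \]
and so $\V=\W$.

The first claim is immediate from \ref{ax:23}. The third follows from \ref{ax:23}, \ref{ax:an}, and the equality $f^\fib\iota_X=\iota_Yf$. For the second, let $f\colon X\to Y$ be anodyne, and let $Z$ be the pushout of the anodyne extensions $\iota_X\colon X\to X^\fib$ and $\iota_Yf\colon X\to Y^\fib$. The composites
\[ u\colon X^\fib\to Z\to Z^\fib\qquad\text{and}\qquad v\colon Y^\fib\to Z\to Z^\fib \]
are anodyne, so they lie in $\Wf$ by \ref{ax:an}. Extend $(f^\fib,\id)\colon Z\to Y^\fib$ along $\iota_Z$ to $r\colon Z^\fib\to Y^\fib$. Then $rv=\id$ gives $r\in\Wf$, and hence $f^\fib=ru\in\Wf$.
\end{proof}

\begin{notation}
For $f\colon X\to Y$, we use \ref{F:soa} to factor $\iota_Yf$ and $f$, functorially in $f$, as
\[ X\xrightarrow{\ a_f\ }Ef\xrightarrow{\ p_f\ }Y^\fib\qquad\text{and}\qquad X\xrightarrow{\ c_f\ }Cf\xrightarrow{\ q_f\ }Y, \]
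where $a_f\in\an$, $p_f\in\nfib$, $c_f\in\cof(\I)$, and $q_f\in\inj(\I)$. Note that $p_f$ is a morphism between naive fibrant objects.
\end{notation}

\begin{cor}\label{cor:W}
We have $f\in\W$ if and only if $p_f\in\inj(\I)$. In particular, $\W$ is closed under retracts.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:W}, the conditions $f\in\W$, $p_f\in\W$, and $p_f\in\Wf$ are equivalent. Now apply \ref{ax:triv} and \ref{ax:fib}. The second claim follows since $f\mapsto p_f$ is a functor and $\inj(\I)$ is closed under retracts.
\end{proof}

\subsection{Characterization of \texorpdfstring{$\cof(\I)\cap\W$}{the trivial cofibrations}}

We next show that two lifting problems decide whether a morphism is a trivial cofibration.

\begin{prop}\label{prop:tcof}
For a morphism $j\colon A\to B$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $j\in\cof(\I)\cap\W$.
\item Both squares below have diagonal fillers.
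\[
\begin{tikzcd}[column sep=large]
A\ar[r,"a_j"]\ar[d,"j"'] & Ej\ar[d,"p_j"]\\
B\ar[r,"\iota_B"']\ar[ur,dashed,"s_1"] & B^\fib
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[column sep=large]
A\ar[r,"c_j"]\ar[d,"j"'] & Cj\ar[d,"q_j"]\\
B\ar[r,equal]\ar[ur,dashed,"s_2"] & B
\end{tikzcd}
\]
\item $j\in\cof(\I)$, and $j$ has the left lifting property against all naive fibrations between naive fibrant objects.
\end{enumerate}
\end{prop}

\begin{proof}
If (i) holds, then $p_j\in\inj(\I)$ by Corollary~\ref{cor:W}, and $q_j\in\inj(\I)$ by construction. This gives (ii).

Assume (ii). Then $s_2$ makes $j$ a retract of $c_j$, so $j\in\cof(\I)$. Let $g\colon X\to Y$ be a naive fibration between naive fibrant objects, and let $u\colon A\to X$ and $v\colon B\to Y$ satisfy $gu=vj$. Extend $v$ along $\iota_B$ to $v'\colon B^\fib\to Y$. As $a_j$ is anodyne, there is $h\colon Ej\to X$ with $ha_j=u$ and $gh=v'p_j$. Then $hs_1$ is the lift required in (iii).

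Assume (iii). Both $j$ and $\iota_B$ lift against $p_j$, and hence so does $\iota_Bj=p_ja_j$. It is therefore a retract of $a_j$, and so is anodyne. Lemma~\ref{lem:W} now gives $j\in\W$, proving (i).
\end{proof}

\subsection{Generators for \texorpdfstring{$\cof(\I)\cap\W$}{the trivial cofibrations}}

The following lemma is the only place where we use that $\lambda$ is uncountable.

\begin{lem}\label{lem:chain}
Let $\A$ be a locally $\lambda$-presentable category, $P\colon\A\to\A$ a functor preserving $\lambda$-filtered colimits, and $\pi\colon P\Rightarrow\id$ a natural transformation. Call an object $x$ \emph{split} if $\pi_x$ has a section. Then every morphism $u_0\colon k_0\to x$ from a $\lambda$-presentable object to a split object factors through an object that is both $\lambda$-presentable and split.
\end{lem}

\begin{proof}
Let $s$ be a section of $\pi_x$. For $n\geq0$, we construct inductively a $\lambda$-presentable object $k_{n+1}$ and morphisms $u_{n+1}\colon k_{n+1}\to x$ and $t_n\colon k_n\to Pk_{n+1}$ such that, writing $v_n=\pi_{k_{n+1}}t_n\colon k_n\to k_{n+1}$, we have
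\[ \text{(a)}\quad P(u_{n+1})\,t_n=s\,u_n,\qquad\qquad \text{(b)}\quad t_n\,v_{n-1}=P(v_n)\,t_{n-1}\quad\text{if }n\geq1. \]
Note that composing (a) with $\pi_x$ gives $u_{n+1}v_n=u_n$.

By \ref{F:pres}, $Px$ is the $\lambda$-filtered colimit of the objects $Pk$, where $k$ ranges over the $\lambda$-presentable objects over $x$. So $su_n$ factors through one of them, which provides $k_{n+1}$, $u_{n+1}$, and $t_n$ satisfying (a). If $n\geq1$, composing the two sides of (b) with $P(u_{n+1})$ gives $su_nv_{n-1}$ and $P(u_n)t_{n-1}$, and both equal $su_{n-1}$. As $k_{n-1}$ is $\lambda$-presentable, the two sides already agree after composing with $P(g)$, for some morphism $g\colon k_{n+1}\to k'$ of $\lambda$-presentable objects over $x$. Replace $k_{n+1}\to x$ by $k'\to x$ and $t_n$ by $P(g)t_n$. This replaces $v_n$ by $gv_n$, so it preserves (a) and achieves (b).

Let $y$ be the colimit of $k_0\xrightarrow{v_0}k_1\xrightarrow{v_1}\cdots$, with legs $e_n\colon k_n\to y$. It is $\lambda$-presentable by \ref{F:pres}, and the $u_n$ induce a morphism $y\to x$ through which $u_0$ factors. By (b), the morphisms $P(e_{n+1})t_n$ form a cocone, which induces $t\colon y\to Py$. Finally, $\pi_yte_n=e_{n+1}v_n=e_n$ for all $n$, so $\pi_yt=\id$.
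\end{proof}

Let $\K$ be a set of representatives for the isomorphism classes of morphisms in $\cof(\I)\cap\W$ between $\lambda$-presentable objects.

\begin{cor}\label{cor:dense}
Every morphism $i\to j$ in $\arr$ with $i\in\I$ and $j\in\cof(\I)\cap\W$ factors through a member of $\K$.
\end{cor}

\begin{proof}
For $f\colon X\to Y$, form the pullback of $p_f$ and $\iota_Yq_f$, and set
\[ Pf=\bigl((a_f,c_f)\colon X\to Ef\times_{Y^\fib}Cf\bigr),\qquad \pi_f=(\id_X,\,q_f\,\mathrm{pr}_2)\colon Pf\to f. \]
The functor $P\colon\arr\to\arr$ preserves $\lambda$-filtered colimits by \ref{F:lim} and \ref{F:soa}. A section of $\pi_f$ is the identity on domains, and on codomains it is precisely a pair $(s_1,s_2)$ of fillers as in Proposition~\ref{prop:tcof}(ii). So the split objects of $\arr$ are the members of $\cof(\I)\cap\W$, and we conclude by \ref{F:arr} and Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

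It remains to check that $\I$ and $\K$ generate the model structure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\inj(\I)=\inj(\K)\cap\W$. The inclusion $\subseteq$ follows from $\K\subseteq\cof(\I)$ and \ref{ax:triv}. Conversely, let $f\in\inj(\K)\cap\W$, and view a lifting problem of $i\in\I$ against $f$ as a morphism $i\to f$ in $\arr$. Lifting $i$ against $q_f$ factors it as $i\to c_f\to f$. We have $c_f\in\cof(\I)\cap\W$ by \ref{ax:triv} and 2-out-of-3, so Corollary~\ref{cor:dense} factors it further as $i\to k\to c_f\to f$ with $k\in\K$. The square $k\to f$ has a filler, which yields one for $i\to f$.

Next we show that $\cof(\K)=\cof(\I)\cap\W$. Let $\D$ consist of $\inj(\I)$ and the naive fibrations between naive fibrant objects. By Proposition~\ref{prop:tcof}, $\cof(\I)\cap\W$ is the class of morphisms with the left lifting property against $\D$. Thus $\D\subseteq\inj(\K)$, which gives the inclusion $\subseteq$. Conversely, factor $j\in\cof(\I)\cap\W$ as $pk$ with $k\in\cof(\K)$ and $p\in\inj(\K)$. Then $p\in\W$ by 2-out-of-3, so $p\in\inj(\I)$. Hence $j$ lifts against $p$ and is a retract of $k$.

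By \ref{F:soa}, both $(\cof(\I),\inj(\K)\cap\W)$ and $(\cof(\I)\cap\W,\inj(\K))$ are therefore weak factorization systems. As $\W$ has 2-out-of-3 and is closed under retracts, we obtain a combinatorial model structure with generating sets $\I$ and $\K$.

Every fibration is a naive fibration, since $\an\subseteq\cof(\I)\cap\W$. Every naive fibration between naive fibrant objects is a fibration, since $\D\subseteq\inj(\K)$. This identifies the fibrant objects and the fibrations between them, and Lemma~\ref{lem:W} identifies the weak equivalences between them.
\end{proof}

\section{Fibrant transfer along a right adjoint}

We finish by deducing Theorem~\ref{thmA}. The deduction follows \cite[Proposition 2.21 and Theorem 3.5]{GMSV} and rests on Quillen's path object argument \cite{Quillen}. As there is no accessibility condition left to check, $\M$ need not be locally presentable.

Let $\M$ be a cofibrantly generated model category, with weak equivalences $\W_\M$, generating cofibrations $\I_\M$, and generating trivial cofibrations $\J_\M$. Let $\C$ be locally presentable, and let $R\colon\C\to\M$ have a left adjoint $L$. Put $\I=L\I_\M$ and $\J=L\J_\M$. By adjointness, $\inj(\I)$ and $\nfib$ are the preimages under $R$ of the trivial fibrations and of the fibrations, and $X$ is naive fibrant exactly when $RX$ is fibrant. Let $\Wf$ be the restriction of $R^{-1}(\W_\M)$ to naive fibrant objects, and let $\W$ be as in Definition~\ref{def:W}.

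\begin{theorem}\label{thm:transfer}
In this setting, assume that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $f\in\W$ whenever $Rf$ is a trivial fibration,
\item the diagonal of each naive fibrant object $Y$ factors as $Y\xrightarrow{w}\Path Y\xrightarrow{p}Y\times Y$, with $Rw$ a weak equivalence and $Rp$ a fibration.
\end{enumerate}
Then $\C$ has a combinatorial model structure for which $R$ preserves and reflects trivial fibrations, fibrant objects, and weak equivalences and fibrations between fibrant objects.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:main}. Since $\inj(\I)\subseteq\nfib$, we have $\an\subseteq\cof(\I)$. Condition \ref{ax:triv} is assumed, while \ref{ax:23} and \ref{ax:fib} are inherited from $\M$.

For \ref{ax:an}, let $f\colon X\to Y$ be an anodyne extension between naive fibrant objects. Lifting $f$ against $X\to1$ gives $g\colon Y\to X$ with $gf=\id$. Lifting $f$ against $p=(p_0,p_1)$ gives $h\colon Y\to\Path Y$ with $hf=wf$ and $ph=(\id,fg)$. From $p_0w=p_1w=\id$ and $p_0h=\id$, 2-out-of-3 shows that $p_0$, $p_1$, $h$, and hence $fg=p_1h$ lie in $R^{-1}(\W_\M)$. The morphisms $(f,\id)\colon f\to fg$ and $(g,\id)\colon fg\to f$ of $\arr$ exhibit $f$ as a retract of $fg$, and so $f\in\Wf$.
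\end{proof}

\end{document}
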